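\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{\bf On the Sharp Gap between Sequential Rademacher Growth and Martingale Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what a worst-case bound of order $n^{1/r}$ on sequential Rademacher complexity implies about martingales with increments of unequal size. The growth condition is equivalent to (i) a pathwise regret bound, (ii) a time-uniform tail bound, and (iii) a maximal inequality, each of which measures the increments in the Lorentz norm $\ell_{r,1}$. No essentially smaller symmetric quantity can replace this norm. The factor by which martingale type $r$ can fail on $n$ steps has exact order $(1+\ln n)^{1-1/r}$ for general function classes and $(1+(2-r)\ln n)^{1-1/r}$ for Banach spaces, uniformly in $1<r\le 2$. This improves the factor $\log n$ of Rakhlin and Sridharan and answers two of their open questions. For every $r<2$ we construct a Banach space that has $n^{1/r}$ growth but no equivalent $r$-smooth norm.
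\end{abstract}

\section{Introduction}

Let $1<r\le2$, and let $X$ be a Banach space in which all dyadic martingales satisfy
\begin{equation}\label{eq:intro}
\E\Big\|\sum_{t=1}^n d_t\Big\|\le D\,n^{1/r}\max_{t\le n}\norm{d_t}_\infty .
\end{equation}
An argument of Pisier \cite{Pis} upgrades \eqref{eq:intro} to martingale type $p$ for each $p<r$: the right-hand side may be replaced by a multiple of $\E(\sum_t\norm{d_t}^p)^{1/p}$. Rakhlin and Sridharan \cite{RS} carried this over to martingales indexed by an abstract class of functions. At $p=r$ they obtained expectation, regret and tail bounds with an extra factor $\log n$. Three questions arise, the first two of which are posed in \cite[Section 9]{RS}.
\begin{enumerate}
\item[(a)] Can the variation be computed from the martingale differences themselves, without a tangent sequence?
\item[(b)] Does $n^{1/r}$ growth imply martingale type $r$?
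\item[(c)] If not, what is the exact loss, and does linear structure reduce it?
\end{enumerate}
We answer (a) positively and (b) negatively, and we settle (c) up to absolute constants.

A small example shows what to expect. Take $r=2$, and allow only the steps $\pm2^{-k}e_k$ in $\ell_1$. After $n$ steps of size at most $\lambda$, coordinate $k$ has expected size at most $2^{-k}\sqrt n$, so the expected norm is at most $2\lambda\sqrt n$. Now take $4^k$ steps in coordinate $k$, for $k=1,\dots,m$. The expected norm has order $m\asymp\log n$, while $(\sum_t\norm{d_t}^2)^{1/2}=\sqrt m$. The contributions of different scales add up, and the Lorentz norm $\ell_{2,1}$ is the quantity that records this sum.

\paragraph{Informal:} Growth of order $n^{1/r}$ is the same property as martingale type with respect to $\ell_{r,1}$. For $r<2$ nothing better holds even in Banach spaces.

\medskip
The last assertion is the hardest. The example above breaks down once its steps may be rescaled. In a Banach space one may rescale steps, and also merge consecutive steps into one, and \eqref{eq:intro} must survive both operations. We build a suitable norm from the paths of a tree on which the scales are interleaved.

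For independent sums, equal-norm type $2$ implies type $2$ (see \cite{James78}), while Tzafriri \cite{Tza} showed that the implication fails for exponents below $2$. For martingales, Wenzel \cite{Wen} showed that the type $2$ constant on $n$ steps can be computed on differences of equal $L_2$ norm. Srebro, Sridharan and Tewari \cite{SST} used Pisier's argument to prove that mirror descent is universal up to logarithmic factors, and Gatmiry, Schneider and Jegelka \cite{GSJ} removed the logarithm for linear problems with $r=2$. Thus the absence of a loss for Banach spaces at $r=2$ is known. We are not aware of an earlier sharp rate in any other case. In \cite[Section 9]{RS} a positive answer to (b) for Banach spaces is attributed to \cite{Pis}. That argument gives the exponents $p<r$ (see \cite[Lemma 5]{SST}), and we show that the endpoint statement is false for every $r<2$.

Section~\ref{sec:main} states the main results. Section~\ref{sec:regret} proves the deterministic inequalities, and Section~\ref{sec:amp} turns them into martingale inequalities. The lower bounds appear in Section~\ref{sec:class} for general classes and in Section~\ref{sec:banach} for Banach spaces. The lemmas are proved in the Appendix.

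\section{Martingale Type at the Endpoint}\label{sec:main}

Throughout, $1<r\le2$ and $q=r/(r-1)$. For $a\in\R^n$, let $a_1^*\ge\dots\ge a_n^*$ be the ordered absolute values, and put
\[
\norm a_{r,1}=\int_0^\infty\#\{t:|a_t|>\lambda\}^{1/r}\,d\lambda=\sum_{i=1}^n a_i^*\big(i^{1/r}-(i-1)^{1/r}\big).
\]
This is a norm, and it is monotone in each $|a_t|$. The $i$th weight lies between $i^{-1/q}/r$ and $i^{-1/q}$. Minkowski's and H\"older's inequalities therefore give, for $1<p<r$,
\begin{equation}\label{eq:holder}
\norm a_r\le\norm a_{r,1}\le(1+\ln n)^{1/q}\norm a_r,\qquad
\norm a_{r,1}\le\Big(\frac{p(r-1)}{r-p}\Big)^{1-1/p}\norm a_p .
\end{equation}

Let $\epsilon_1,\epsilon_2,\dots$ be independent random signs. A \emph{$K$-valued tree} is a finite sequence $\x_t=\x_t(\epsilon_1,\dots,\epsilon_{t-1})\in K$.

\begin{definition}
For a subset $K$ of a Banach space, $D_r(K)$ is the least $D$ such that, for every $n$ and every $K$-valued tree of depth $n$,
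\[
\E\Big\|\sum_{t=1}^n\epsilon_t\x_t\Big\|\le D\,n^{1/r}\max_{t,\epsilon}\norm{\x_t(\epsilon)}.
\]
\end{definition}

Let $\G$ be a pointwise bounded class of measurable functions on a standard Borel space $\cZ$. To avoid measurability issues we take $\G$ countable and give $\ell_\infty(\G)$ the product $\sigma$-algebra. Write
\[
\delta_z=(g(z))_{g\in\G}\in\ell_\infty(\G),\qquad K_\G=\{\delta_z-\delta_{z'}:z,z'\in\cZ\},\qquad D_r(\G)=D_r(K_\G).
\]
Then $D_r(\G)<\infty$ is the growth condition of \cite[Definition 2]{RS} for the class of differences $g(z)-g(z')$. (There the absolute value is outside the supremum. Reflecting the tree shows that this changes the constant by at most a factor $2$.) A separable Banach space $X$ is the special case in which $\cZ=X$ and $\G$ is a countable symmetric norming set of functionals. In that case $K_\G$ is an isometric copy of $X$.

Let $(Z_t)$ be adapted to a filtration $(\cA_t)$, with $\E\norm{\delta_{Z_t}}<\infty$, and let $P_t$ be the law of $Z_t$ given $\cA_{t-1}$. Put
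\[
d_t=\big(g(Z_t)-P_tg\big)_{g\in\G},\qquad M_n=\sum_{t=1}^n d_t,\qquad\text{so that}\quad
\norm{M_n}=\sup_{g\in\G}\Big|\sum_{t=1}^n\big(g(Z_t)-P_tg\big)\Big|.
\]
Let $(Z_t')$ be a decoupled tangent sequence: given $\cA_\infty$, its terms are independent with laws $P_t$. Write $\E'$ for expectation given $\cA_\infty$, and set
\[
\xi_t=\delta_{Z_t}-\delta_{Z_t'},\qquad
\Lambda_n=\E'\big\|(\norm{\xi_t})_{t\le n}\big\|_{r,1},\qquad V_n=\E'\sum_{t\le n}\norm{\xi_t}^2 .
\]

\begin{definition}
A \emph{strategy} is a sequence of measurable real functions $\psi_t=\psi_t(x_1,\dots,x_t)$ of vectors in $\ell_\infty(\G)$ such that $\psi_t$ is odd in $x_t$ and $|\psi_t|\le\norm{x_t}$.
\end{definition}

\begin{theorem}\label{thm:equiv}
Suppose $D=D_r(\G)<\infty$. Then the following statements hold.
\begin{enumerate}
\item There is a strategy such that, for all $n$ and all $x_1,\dots,x_n\in K_\G$,
\begin{equation}\label{eq:path}
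\Big\|\sum_{t=1}^nx_t\Big\|\le\sum_{t=1}^n\psi_t+40D\,\big\|(\norm{x_t})_{t\le n}\big\|_{r,1}.
\end{equation}
\item For every process and all $u,\sigma>0$, with probability at least $1-e^{-u}$, simultaneously for all $n$,
\begin{equation}\label{eq:tail}
\norm{M_n}\le40D\Lambda_n+2\sqrt{(V_n+\sigma^2)\Big(u+2\ln\big(3+\log_2(1+V_n/\sigma^2)\big)\Big)} .
\end{equation}
\item For every process and every $n$,
\begin{equation}\label{eq:max}
\E\max_{s\le n}\norm{M_s}\le184D\;\E\big\|(\norm{d_t})_{t\le n}\big\|_{r,1}.
\end{equation}
\end{enumerate}
Conversely, if any one of these statements holds with some finite number $D$, then $D_r(\G)<\infty$.
\end{theorem}

The bounds of \cite{RS} use $\Var_p=\E'\sum_t\norm{\xi_t}^p$, which dominates $\sum_t\norm{d_t}^p$ by Jensen's inequality. By \eqref{eq:holder} and \eqref{eq:max}, growth implies martingale type $p$ for every $p<r$ in terms of the smaller variation. This answers question (a). Also $\Lambda_n\le(1+\ln n)^{1-1/r}\Var_r^{1/r}$. So \eqref{eq:tail} lowers the factor $\log n$ of \cite[Theorem 17]{RS} to at most $\sqrt{1+\ln n}$, needs no uniform bound on $\G$, and holds at all times at once.

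To measure the loss at the endpoint, let $C_{r,n}(\G)$ be the least $C$ such that every process satisfies
\[
\E\norm{M_n}\le C\,\E\Big(\sum_{t=1}^n\norm{d_t}^r\Big)^{1/r},
\qquad\text{and put}\quad L_{r,n}=1+(2-r)\ln n .
\]

\begin{theorem}\label{thm:sharp}
Let $1<r\le2$.
\begin{enumerate}
\item Every class satisfies $C_{r,n}(\G)\le160D_r(\G)(1+\ln n)^{1-1/r}$. There is a class with $D_r(\G)\le4$ and $C_{r,n}(\G)\ge\frac16(1+\ln n)^{1-1/r}$ for all $n$.
\item Every separable Banach space satisfies $C_{r,n}(X)\le880D_r(X)L_{r,n}^{1-1/r}$. There is a separable Banach space with $D_r(X)\le11$ and $C_{r,n}(X)\ge\frac15L_{r,n}^{1-1/r}$ for all $n$.
\end{enumerate}
\end{theorem}

In both examples the class is symmetric and $\xi_t\in\{0,2d_t\}$. Hence the lower bounds hold, up to a factor $2$, for the definition of martingale type in \cite{RS} as well. The answer to (b) is therefore negative for every $r\in(1,2]$, and it is negative within Banach spaces exactly when $r<2$.

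\begin{remark}\rm
The growth condition has to be imposed on the differences. Theorem 5(1) of \cite{RS} is stated under growth of $\G$ itself, but its proof uses growth of the differences, and the two are not equivalent. Let $\cZ=\mathbb Z\setminus\{0\}$. Let $\G$ consist of the constant $1$ and the functions $z\mapsto s_{|z|}/z$, where $s$ is a sign sequence that is eventually $+1$. Then $\norm{\delta_z}=1$ for all $z$. If $N_j$ counts the times at which a tree takes a value $\pm j$, then
\[
\E\Big\|\sum_{t\le n}\epsilon_t\delta_{\z_t}\Big\|\le\sqrt n+\sum_jj^{-1}(\E N_j)^{1/2}\le3\sqrt n .
\]
However, for $Z_t=\epsilon_t(n+t)$ we have $\norm{M_n}\ge1/2$ and $\Var_p^{1/p}\le2n^{1/p-1}$. So $\G$ has no martingale type $p>1$.
\end{remark}

\section{Deterministic regret inequalities}\label{sec:regret}

Fix a set $K\subseteq\ell_\infty(\G)$ with $D=D_r(K)<\infty$, and let $K_\lambda=\{x\in K:\norm x\le\lambda\}$. We begin with a potential that handles one scale. It is a time average of the Bellman functions familiar from Burkholder's method and from online learning \cite{RSS,FRS}.

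\begin{lemma}\label{lem:potential}
Let $\lambda>0$ with $K_\lambda\neq\emptyset$, and let $T\ge1$ be an integer. There is a measurable $1$-Lipschitz function $W$ on $\ell_\infty(\G)$ with $W(y)\ge\norm y$ and $W(0)\le D\lambda T^{1/r}$, such that
\begin{equation}\label{eq:second}
\frac{W(y+x)+W(y-x)}2\le W(y)+D\lambda T^{1/r-1}\big\lceil\norm x/\lambda\big\rceil^2
\end{equation}
for all $y$ and all $x\in K_\lambda\cup-K_\lambda$. If $K$ is a linear subspace, then \eqref{eq:second} holds for all $x\in K$.
\end{lemma}

We now sort the rounds by scale, as in \cite{Pis} and \cite[Appendix B]{RS}. Here the sorting is done inside the strategy, so the number of rounds at each scale may depend on the path.

\begin{theorem}\label{thm:regret}
There is a strategy satisfying \eqref{eq:path} for all $n$ and all $x_t\in K\cup-K$. If $K$ is a linear subspace, then for each $n$ there is also a strategy such that, for all $x_1,\dots,x_n\in K$,
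\begin{equation}\label{eq:pathlin}
\Big\|\sum_{t=1}^nx_t\Big\|\le\sum_{t=1}^n\psi_t+220D\,L_{r,n}^{1/q}\Big(\sum_{t=1}^n\norm{x_t}^r\Big)^{1/r}.
\end{equation}
\end{theorem}

\begin{proof}[\textbf{Proof}]
Write $a_t=\norm{x_t}$. Rounds with $a_t=0$ are ignored. Split $(0,\infty)$ into intervals indexed by $k\in\mathbb Z$, and attach a scale $\lambda_k$ to interval $k$. Both choices are specified below. A round with $a_t$ in interval $k$ gets the weight $w_t=\lceil a_t/\lambda_k\rceil^2\ge1$. It joins group $(k,i)$, where $i\ge0$, if the total weight of the rounds $s\le t$ in interval $k$ lies in $(2^{i-1},2^i]$.

For such a round, take $W$ from Lemma~\ref{lem:potential} with $\lambda=\lambda_k$ and $T=2^i$. Let $y$ be the sum of the earlier vectors in the same group, and put
\[
\psi_t=\tfrac12\big(W(y+x_t)-W(y-x_t)\big).
\]
(If $K_{\lambda_k}$ is empty, the interval will not be visited, and we put $\psi_t=0$.) The group depends on $x_t$ only through $a_t$, so this is a strategy. Whenever \eqref{eq:second} applies, it gives $W(y+x_t)\le W(y)+\psi_t+D\lambda_kT^{1/r-1}w_t$. The total weight of a group is at most $T$, so telescoping yields
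\[
\Big\|\sum_{t\in(k,i)}x_t\Big\|\le\sum_{t\in(k,i)}\psi_t+2D\lambda_k2^{i/r}.
\]
Let $\Sigma_k$ be the total weight in interval $k$ after $n$ rounds. Only groups with $2^i<2\Sigma_k$ occur, and $2^{1/r}/(1-2^{-1/r})\le5$. Summing over groups,
\begin{equation}\label{eq:buckets}
\Big\|\sum_tx_t\Big\|\le\sum_t\psi_t+10D\sum_k\lambda_k\Sigma_k^{1/r}.
\end{equation}

For the first claim, use the intervals $(2^{k-1},2^k]$ and $\lambda_k=2^k$. All weights equal $1$, and
\[
2^k\Sigma_k^{1/r}\le4\int_{2^{k-2}}^{2^{k-1}}\#\{t:a_t>\lambda\}^{1/r}d\lambda .
\]
Summing over $k$ gives \eqref{eq:path}.

For the second claim, let $\eta=\max\{2-r,1/\log_2(2n)\}$ and $R=2^{1/\eta}$. Use the intervals $(R^k,R^{k+1}]$ and $\lambda_k=R^k$. Since $R^{2-r}\le2$, we have $w_t\le4(a_t/\lambda_k)^2\le8(a_t/\lambda_k)^r$. Thus $\lambda_k\Sigma_k^{1/r}\le8\|a^{(k)}\|_r$, where $a^{(k)}$ is the part of $a$ in interval $k$. Let $A=\max_ta_t$. The intervals contained in $(0,A/n]$ contribute at most $A$ to $\sum_k\|a^{(k)}\|_r$. At most $2+\log_Rn\le3L_{r,n}$ other intervals are occupied. By H\"older's inequality,
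\[
\sum_k\|a^{(k)}\|_r\le\big(1+(3L_{r,n})^{1/q}\big)\norm a_r\le(1+\sqrt3)L_{r,n}^{1/q}\norm a_r .
\]
Substituting in \eqref{eq:buckets} gives \eqref{eq:pathlin}.
\end{proof}

Theorem~\ref{thm:regret} is a regret bound for sequential prediction. Given a class $\F$ on a set $\mathcal X$, take $K=\{\delta_x:x\in\mathcal X\}$ and predict $\hat y_t=\psi_t(y_1\delta_{x_1},\dots,y_{t-1}\delta_{x_{t-1}},\delta_{x_t})$. By oddness, for all labels $y_t\in\{\pm1\}$ and all $n$,
\[
\sup_{f\in\F}\sum_{t=1}^ny_tf(x_t)-\sum_{t=1}^ny_t\hat y_t\le40D\,\Big\|\big(\sup_{f\in\F}|f(x_t)|\big)_{t\le n}\Big\|_{r,1}.
\]
By \eqref{eq:holder}, this improves the factor $\log n$ in \cite[Corollary 16]{RS} to $(1+\ln n)^{1-1/r}$ under the same growth hypothesis.

\section{Symmetrization and amplification}\label{sec:amp}

Following the method of \cite{RS}, we apply the pathwise inequality to a random sequence, which leaves only a scalar martingale to control. The sequence is $(\xi_t)$, and we average over the tangent variables before estimating tails.

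\begin{lemma}\label{lem:scalar}
For any strategy, $h_t=\E'\psi_t(\xi_1,\dots,\xi_t)$ is a martingale difference sequence for $(\cA_t)$, and $|h_t|\le\E'\norm{\xi_t}$. For every $\theta>0$, the process $\exp(\theta\sum_{t\le n}h_t-\theta^2V_n/2)$ is a supermartingale.
\end{lemma}

The next lemma removes the tangent sequence. It rests on the classical comparison of concave functions of tangent sums \cite{Bur,Hit}, whose short proof we include.

\begin{lemma}\label{lem:tangent}
If $\Phi$ is either $\norm\cdot_r$ or $\norm\cdot_{r,1}$, then
$\E\,\Phi\big((\norm{\xi_t})_{t\le n}\big)\le4\,\E\,\Phi\big((\norm{d_t})_{t\le n}\big)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:equiv}}]
We may assume $K_\G\ne\{0\}$, so that $D\ge1$. Statement 1 is contained in Theorem~\ref{thm:regret}. Since $\E'\xi_t=d_t$, applying $\E'$ to \eqref{eq:path} gives
\begin{equation}\label{eq:master}
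\norm{M_n}\le\sum_{t\le n}h_t+40D\Lambda_n\qquad\text{for all }n.
\end{equation}

For statement 2 we use a standard union bound over the size of $V_n$ (see \cite{HRMS}). For $j\ge0$, let $u_j=u+\ln((j+1)(j+2))$ and $\theta_j=(2u_j/(2^j\sigma^2))^{1/2}$. Note that $\sum_je^{-u_j}=e^{-u}$. By Lemma~\ref{lem:scalar} and the maximal inequality for nonnegative supermartingales, with probability at least $1-e^{-u}$,
\[
\sum_{t\le n}h_t\le\frac{u_j}{\theta_j}+\frac{\theta_jV_n}2\qquad\text{for all }n\text{ and }j.
\]
Take the least $j$ with $V_n\le2^j\sigma^2$. The right-hand side is then at most $(2u_j2^j\sigma^2)^{1/2}$. Moreover $2^j\sigma^2\le2(V_n+\sigma^2)$ and $j+2\le3+\log_2(1+V_n/\sigma^2)$. This proves \eqref{eq:tail}.

For statement 3, Davis's inequality states that $\E\max_s|\sum_{t\le s}h_t|\le6\,\E(\sum_th_t^2)^{1/2}$; see \cite{BS} for this constant. By Jensen's inequality, $\norm h_2\le\norm h_{r,1}\le\Lambda_n$. As $\Lambda_s$ is nondecreasing, \eqref{eq:master} gives $\E\max_{s\le n}\norm{M_s}\le46D\,\E\Lambda_n$. Lemma~\ref{lem:tangent} yields \eqref{eq:max}.

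For the converse, the argument above derives statement 3 from statement 1, so it suffices to treat statements 2 and 3. Take a tree $\x_t=\delta_{\z_t}-\delta_{\z_t'}$ with norms at most $\lambda$. Let $Z_t=\z_t$ if $\epsilon_t=1$ and $Z_t=\z'_t$ otherwise. In the dyadic filtration, $d_t=\epsilon_t\x_t/2$, $\Lambda_n\le\lambda n^{1/r}$ and $V_n\le n\lambda^2$. Statement 3 bounds $\E\norm{M_n}$ by a constant times $\lambda n^{1/r}$. So does statement 2, on taking $\sigma^2=n\lambda^2$ and integrating the tail.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bounds in Theorem~\ref{thm:sharp}}]
Take expectations in \eqref{eq:master}, and apply Lemma~\ref{lem:tangent} and \eqref{eq:holder}. This gives the constant $4\cdot40$. For a Banach space, start from \eqref{eq:pathlin} and apply Lemma~\ref{lem:tangent} with $\Phi=\norm\cdot_r$. This gives $4\cdot220$.
\end{proof}

\section{A lower bound for general classes}\label{sec:class}

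Let $(e_{k,i})$ be the unit vectors of $\ell_1(\mathbb Z;\ell_r)$, the $\ell_1$ sum of copies of $\ell_r$ indexed by $k\in\mathbb Z$. Put
\[
\cZ=\{0\}\cup\{\pm2^ke_{k,i}:k\in\mathbb Z,\ i\ge1\},
\]
and let $\G$ be a countable symmetric norming set of functionals, restricted to $\cZ$.

\begin{proposition}\label{prop:class}
This class has $D_r(\G)\le4$. For every $a\in(0,\infty)^n$ there are independent symmetric $Z_1,\dots,Z_n$ with $\norm{d_t}\le a_t$ and $\norm{M_n}\ge\frac12\norm a_{r,1}$ surely.
\end{proposition}

\begin{proof}[\textbf{Proof}]
Let $\z$ be a $\cZ$-valued tree with norms at most $\lambda$. The $(k,i)$ coordinate of $\sum_t\epsilon_t\z_t$ is $2^kS_{k,i}$, where $S_{k,i}$ is an integer, so that $|S_{k,i}|^r\le S_{k,i}^2$. By orthogonality, $\sum_i\E S_{k,i}^2\le n$. Hence
\[
\E\Big\|\sum_t\epsilon_t\z_t\Big\|\le\sum_{k:\,2^k\le\lambda}2^k\Big(\sum_i\E S_{k,i}^2\Big)^{1/r}\le2\lambda n^{1/r}.
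\]
Distinct points of $\cZ$ satisfy $\norm{z-z'}\ge\max\{\norm z,\norm{z'}\}$, and $0=0-0$. So a tree of differences with norms at most $\lambda$ is the difference of two trees as above. This gives $D_r(\G)\le4$.

Next, choose $k_t$ with $a_t/2<2^{k_t}\le a_t$, and let $Z_t=\epsilon_t2^{k_t}e_{k_t,t}$. With $N_k=\#\{t:k_t=k\}$, we have $\norm{M_n}=\sum_k2^kN_k^{1/r}$. By the triangle inequality, $\norm a_{r,1}\le\sum_k2^{k+1}N_k^{1/r}$.
\end{proof}

Thus every monotone function of the increment norms that can replace $\norm\cdot_{r,1}$ in \eqref{eq:max} dominates a multiple of it. For $a_t=t^{-1/r}$ and $H_n=\sum_{t\le n}1/t$, we have $\norm a_r=H_n^{1/r}$ and $\norm a_{r,1}\ge H_n/2$. Therefore $C_{r,n}(\G)\ge H_n^{1/q}/4\ge(1+\ln n)^{1/q}/6$, which completes part 1 of Theorem~\ref{thm:sharp}.

\section{A lower bound in Banach spaces}\label{sec:banach}

For $r=2$, the space $\R$ gives the lower bound in part 2 of Theorem~\ref{thm:sharp}. The remaining cases are covered by the following theorem.

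\begin{theorem}\label{thm:space}
For each $1<r<2$ there is a separable Banach space $X$ with these properties.
\begin{enumerate}
\item Every square-integrable $X$-valued martingale with $M_0=0$ satisfies
\begin{equation}\label{eq:type2}
\E\norm{M_n}^2\le121\,n^{2/r-1}\sum_{t=1}^n\E\norm{d_t}^2 .
\end{equation}
In particular, $D_r(X)\le11$.
\item For every $a\in(0,\infty)^n$ there are a permutation $\pi$ and a dyadic martingale with $\norm{d_t}=a_{\pi(t)}$ and $\norm{M_n}\ge c_r\norm a_{r,1}$ surely. Here $c_r>0$ depends only on $r$.
\item $C_{r,n}(X)\ge\frac15L_{r,n}^{1-1/r}$ for all $n$.
\end{enumerate}
\end{theorem}

Part 2 says that $\ell_{r,1}$ is the optimal symmetric quantity even for Banach spaces. The nested scales in our construction were suggested by Tzafriri's space \cite{Tza}. Combining path functionals in $\ell_2$ goes back to James's tree space \cite{James74}.

\subsection{Path sums on a tree}

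Consider a finite rooted tree with arbitrary branching, all of whose leaves are at depth $H$. For a real labelling $y$ of the non-root vertices, put
\[
P(y)=\max_{\text{root-to-leaf paths}}\Big|\sum_{c\in\text{path}}y(c)\Big|,\qquad
Q(y)^2=\sum_{w\text{ not a leaf}}\ \max_{c\text{ a child of }w}y(c)^2 .
\]

\begin{lemma}\label{lem:tree}
Every square-integrable martingale of labellings, starting at $0$, satisfies
\[
\E P(M_n)^2\le(H+4n)\sum_{t=1}^n\E Q(d_t)^2 .
\]
\end{lemma}

The Cauchy--Schwarz inequality alone gives the factor $Hn$. The improvement to $H+4n$, with no dependence on the branching, is what makes the construction work.

\subsection{The space}

Put
\[
\alpha=1-\tfrac1r,\qquad\beta=\tfrac1r-\tfrac12,\qquad\gamma=\min\{\alpha,\beta\},\qquad B=\lceil2^{1/\gamma}\rceil .
\]
Then $\alpha+\beta=1/2$ and $0<\gamma\le1/4$, so $B\ge16$ and $2\le B^\gamma\le e$.

Fix $m\ge1$ and let $N=B^m-1$. For $1\le t\le N$, let $\ord(t)$ be the largest $h$ such that $B^h$ divides $t$. A \emph{vertex at time $t$} is a string $u\in\{\pm1\}^{t-1}$. Let $X_m$ be the space of real functions on the vertices at times $1,\dots,N$. Denote its unit vectors by $e_u$ and its Euclidean norm by $|\cdot|_2$.

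A \emph{block of height} $j\in\{1,\dots,m\}$ is a pair $b=(I,v)$, where
\[
I=\{iB^j+1,\dots,(i+1)B^j-1\},\qquad0\le i<B^{m-j},\qquad v\in\{\pm1\}^{iB^j}.
\]
For $1\le l\le j$, exactly $B^l-B^{l-1}$ times $t\in I$ have $j-\ord(t)=l$, and these exhaust $I$. For $\omega\in\{\pm1\}^N$ extending $v$, define
\[
\phi_b(x,\omega)=\sum_{t\in I}B^{-\alpha(j-\ord(t))}\,\omega_t\,x(\omega_{1:t-1}),\qquad
[x]_b=\max_{\omega\text{ extending }v}|\phi_b(x,\omega)| .
\]
The norm of $X_m$ is given by
\[
\norm x^2=|x|_2^2+\sum_b[x]_b^2 ,
\]
and $X$ is the $\ell_2$ sum of the spaces $X_m$, $m\ge1$.

Say that a vertex $u$ at time $t$ \emph{belongs} to $(I,v)$ if $t\in I$ and $u$ extends $v$. It belongs to exactly one block of each height $j>\ord(t)$, and to no other block. Consequently
\begin{equation}\label{eq:unit}
1\le\norm{e_u}^2\le\sum_{l\ge0}B^{-2\alpha l}\le\tfrac43 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:space}, Part 1}]
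Inequality \eqref{eq:type2} is preserved by $\ell_2$ sums, so we work in $X_m$. Fix an integer $k\ge0$ and a block $b=(I,v)$ of height $j$. Call $t\in I$ \emph{coarse} if $j-\ord(t)\le k$, and \emph{fine} otherwise.

Let $S_{b,l}(x)^2$ be the sum of $x(u)^2$ over the vertices that belong to $b$ and whose time satisfies $j-\ord(t)=l$. By Cauchy--Schwarz, the coarse times contribute at most
\[
\sum_{l=1}^kB^{-\alpha l}B^{l/2}S_{b,l}(x)=\sum_{l=1}^kB^{\beta l}S_{b,l}(x)
\]
to $|\phi_b(x,\omega)|$. For each fixed $l$, a vertex is counted for at most one block, so $\sum_bS_{b,l}(x)^2\le|x|_2^2$.

Fine times exist only if $j>k$. They then form $H=B^k$ intervals $J_1<\dots<J_H$ of height $j-k$. Their contribution to $|\phi_b(x,\omega)|$ is at most $B^{-\alpha k}F_b(x)$, where
\[
F_b(x)=\max_{\omega\text{ extending }v}\Big|\sum_{i=1}^H\phi_{(J_i,\,\omega_{1:\min J_i-1})}(x,\omega)\Big| .
\]
Put $F_b=0$ if $j\le k$. Since $\sum_{l=0}^kB^{\beta l}\le2B^{\beta k}$, the triangle inequality in $\ell_2$ gives
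\begin{equation}\label{eq:split}
\norm x\le2B^{\beta k}|x|_2+B^{-\alpha k}\Big(\sum_bF_b(x)^2\Big)^{1/2}.
\end{equation}

We bound $F_b$ by Lemma~\ref{lem:tree}. Form the tree whose vertices at depth $i-1$, for $1\le i\le H$, are the extensions of $v$ of length $\min J_i-1$. Its leaves are the extensions of $v$ of length $\max I$, and parents are obtained by truncation. Let $w$ be at depth $i-1$ and let $c$ be a child of $w$. The value $\phi_{(J_i,w)}(x,\omega)$ is the same for all $\omega$ extending $c$, and we take it as the label $y(c)$. The map $x\mapsto y$ is linear, and
\[
P(y)=F_b(x),\qquad Q(y)^2=\sum_{i,w}[x]_{(J_i,w)}^2 .
\]
Each block $(J_i,w)$ arises in this way from at most one block $b$, namely its enclosing block $k$ levels higher. Write $\Delta^2=\sum_t\E\norm{d_t}^2$. Summing Lemma~\ref{lem:tree} over $b$ gives
\[
\sum_b\E F_b(M_n)^2\le(B^k+4n)\Delta^2 .
\]
By orthogonality, $\E|M_n|_2^2\le\Delta^2$. With $\rho=B^k/n$, inequality \eqref{eq:split} now yields
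\[
\big(\E\norm{M_n}^2\big)^{1/2}\le\big(3B^{\beta k}+2B^{-\alpha k}\sqrt n\big)\Delta=(3\rho^\beta+2\rho^{-\alpha})\,n^\beta\Delta .
\]
If $\gamma=\beta$, choose $k$ so that $1\le\rho<B$. If $\gamma=\alpha$, choose $k$ so that $1/B<\rho\le1$. In either case $B^\gamma\le3$ gives $3\rho^\beta+2\rho^{-\alpha}\le11$, which proves \eqref{eq:type2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:space}, Parts 2 and 3}]
Order the sequence so that $a_1\ge\dots\ge a_n$, and take $m$ with $n\le N=B^m-1$. Define $l(i)$ by $B^{l(i)-1}\le i<B^{l(i)}$. Exactly $B^l-B^{l-1}$ times have $m-\ord(t)=l$. So we can choose distinct times $t_1,\dots,t_n$ with $m-\ord(t_i)=l(i)$.

Let $\omega$ have independent random signs at these times and $+1$ at all others. At time $t_i$ take the step
\[
a_i\,\omega_{t_i}\,\frac{e_u}{\norm{e_u}},\qquad u=\omega_{1:t_i-1}.
\]
Listed in order of time, these steps form a dyadic martingale whose increment norms are a permutation of $a$. Let $b$ be the unique block of height $m$. By \eqref{eq:unit},
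\begin{equation}\label{eq:lower}
\norm{M_n}\ge\phi_b(M_n,\omega)\ge\frac{\sqrt3}2\sum_{i=1}^na_iB^{-\alpha l(i)} .
\end{equation}
Since $B^{l(i)}\le Bi$, the right-hand side is at least $\frac{\sqrt3}2B^{-\alpha}\norm a_{r,1}$. This proves part 2.

Now take $n=N$ and $a_i=B^{-l(i)/r}$. Both $\sum_ia_i^r$ and the sum in \eqref{eq:lower} equal $m(1-1/B)$. Hence $C_{r,N}(X)\ge\frac45m^\alpha$.

For general $n$, let $m=\lfloor\log_B(n+1)\rfloor$. The constant $C_{r,n}(X)$ is at least $1$ and is nondecreasing in $n$, so it is at least $\frac45\max\{1,m\}^\alpha$. Since $\ln B\le1/\gamma$ and $\gamma\ge\alpha(2-r)/2$,
\[
\max\{1,m\}\ge\frac{m+1}2\ge\frac{1+\gamma\ln n}4\ge\frac\alpha8L_{r,n}.
\]
Finally, $(\alpha/8)^\alpha\ge1/4$ for $0<\alpha\le1/2$. This proves part 3 and completes Theorem~\ref{thm:sharp}.
\end{proof}

\subsection{Smooth norms and regularizers}

\begin{corollary}
Let $1<r<2$. The space $X$ of Theorem~\ref{thm:space} has an equivalent $p$-smooth norm for every $1<p<r$, but no equivalent $r$-smooth norm. No bounded function $\Psi$ on the unit ball of $X^*$ satisfies, for some $c>0$ and all $f,g$ in that ball,
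\[
\Psi\Big(\frac{f+g}2\Big)\le\frac{\Psi(f)+\Psi(g)}2-c\norm{f-g}^q .
\]
\end{corollary}

\begin{proof}[\textbf{Proof}]
By Pisier's theorem \cite{Pis}, a Banach space has an equivalent $p$-smooth norm if and only if it has martingale type $p$. The first assertion therefore follows from Theorem~\ref{thm:equiv}, \eqref{eq:holder} and part 3 of Theorem~\ref{thm:space}.

Suppose $\Psi$ exists. Telescoping shows that every dyadic martingale $(f_t)$ in the dual ball has $\sum_t\E\norm{f_t-f_{t-1}}^q\le C^q$, where $C$ does not depend on $n$. Given a dyadic martingale in $X$, let $f_n$ be a norming functional of $M_n$, and let $f_t$ be its conditional expectations. Then
\[
\E\norm{M_n}=\sum_t\E\langle f_t-f_{t-1},d_t\rangle\le C\Big(\sum_t\E\norm{d_t}^r\Big)^{1/r}.
\]
The martingales used for part 3 violate this for large $m$.
\end{proof}

Online linear optimization over the unit balls of $X^*$ and $X$ has minimax regret at most $22n^{1/r}$, since that regret is at most twice the sequential Rademacher complexity \cite[Theorem 4]{SST}. Yet no bounded $q$-uniformly convex regularizer exists. So the constant-factor existence theorem of \cite{GSJ} for strongly convex regularizers has no analogue for any $q>2$.

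\section{Some Open Questions}

\begin{enumerate}
\item The martingale in \eqref{eq:lower} chooses its directions adaptively. What is the largest possible loss in UMD spaces, or for sums of independent vectors in a Banach space?
\item The dimension of $X_m$ is exponential in the length of the extremal martingale. Can the same loss occur in polynomial dimension?
\item The third question of \cite{RS}, on combining uniform and per-function variance, is not treated here. Which localized complexity condition characterizes such bounds?
\end{enumerate}

\appendix
\section{Proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:potential}}]
Let $U_0(y)=\norm y$, and for $j\ge1$ let
\[
U_j(y)=\sup_\x\E\Big\|y+\sum_{t=1}^j\epsilon_t\x_t\Big\|,
\]
where the supremum is over $K_\lambda$-valued trees. Each $U_j$ is $1$-Lipschitz and satisfies
\[
\norm y\le U_j(y)\le\norm y+D\lambda j^{1/r}.
\]
It is lower semicontinuous for coordinatewise convergence, and hence measurable. Joining two trees under a root labelled $x\in K_\lambda$ shows that $\frac12(U_j(y+x)+U_j(y-x))\le U_{j+1}(y)$. This inequality is unchanged when $x$ is replaced by $-x$.

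Put $W=\frac1T\sum_{j=0}^{T-1}U_j$ and $\kappa=D\lambda T^{1/r-1}$. The stated bounds on $W$ follow from those on $U_j$. For $x\in K_\lambda\cup-K_\lambda$,
\[
\frac{W(y+x)+W(y-x)}2-W(y)\le\frac{U_T(y)-U_0(y)}T\le\kappa .
\]
This is \eqref{eq:second} for $x\neq0$, and the case $x=0$ is trivial.

If $K$ is a subspace and $0\ne x\in K$, let $j=\lceil\norm x/\lambda\rceil$. Then $x/j\in K_\lambda$, so the sequence $i\mapsto W(y+ix/j)-\kappa i^2$ is concave on $\mathbb Z$. Comparing its values at $0$ and $\pm j$ gives \eqref{eq:second}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:scalar}}]
The laws $P_1,\dots,P_t$ are $\cA_{t-1}$-measurable. Hence $h_t$ and $v_t=\E'\norm{\xi_t}^2$ are $\cA_t$-measurable. The bound on $|h_t|$ follows from $|\psi_t|\le\norm{\xi_t}$.

Given $\cA_{t-1}$ and $Z_1',\dots,Z_{t-1}'$, the pair $(Z_t,Z_t')$ has law $P_t\otimes P_t$. Swapping its entries changes the sign of $\psi_t$ and preserves $\norm{\xi_t}$. Thus $\E[h_t\mid\cA_{t-1}]=0$. By Jensen's inequality for $\E'$ and the same symmetry,
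\[
\E\big[e^{\theta h_t-\theta^2v_t/2}\mid\cA_{t-1}\big]
\le\E\big[e^{\theta\psi_t-\theta^2\norm{\xi_t}^2/2}\mid\cA_{t-1}\big]
=\E\big[\cosh(\theta\psi_t)\,e^{-\theta^2\norm{\xi_t}^2/2}\mid\cA_{t-1}\big]\le1 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:tangent}}]
Let $\zeta_t\ge0$ be adapted, and let $\zeta_t'$ have the same law as $\zeta_t$ given $\cA_{t-1}$. Write $S=\sum_{t\le n}\zeta_t$ and $S'=\sum_{t\le n}\zeta'_t$. For $c>0$, let $\tau$ be the first time that $\sum_{s\le t}\zeta_s\ge c$. Since $\{\tau\ge t\}\in\cA_{t-1}$,
\[
\E(S'\wedge c)\le c\,\mathbb P(\tau\le n)+\E\sum_{t\le\tau\wedge n}(\zeta_t'\wedge c)
=c\,\mathbb P(\tau\le n)+\E\sum_{t\le\tau\wedge n}(\zeta_t\wedge c)\le3\,\E(S\wedge c).
\]
For $0<\theta<1$ we have $s^\theta=\theta(1-\theta)\int_0^\infty(s\wedge c)\,c^{\theta-2}dc$. Therefore $\E(S')^{1/r}\le3\,\E S^{1/r}$.

Now let $d_t'=(g(Z_t')-P_tg)_{g\in\G}$. For $\Phi=\norm\cdot_r$, take $\zeta_t=\norm{d_t}^r$ and $\zeta'_t=\norm{d_t'}^r$. For $\Phi=\norm\cdot_{r,1}$, take the indicators of $\norm{d_t}>\lambda$ and $\norm{d_t'}>\lambda$, and integrate over $\lambda$. In both cases $\E\Phi((\norm{d'_t})_t)\le3\,\E\Phi((\norm{d_t})_t)$. The lemma follows from $\norm{\xi_t}\le\norm{d_t}+\norm{d_t'}$.
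\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:tree}}]
Let $\Pi=P(M_n)$. Let $\chi$ be the indicator of the first maximizing path in some fixed order, and let $s$ be the sign of the sum along it. View $f=s\Pi\chi$ as a labelling of the non-root vertices. Then $\langle f,M_n\rangle=\Pi^2$ and $|f|_2^2=H\Pi^2$.

Write $\E_t$ for conditional expectation at time $t$, and let $\nu_t=\E_tf-\E_{t-1}f$. Below, $w$ ranges over the non-leaf vertices and $c,c'$ over the children of $w$. With $Q^*(\nu)^2=\sum_w(\sum_c|\nu(c)|)^2$, we have $\langle\nu,y\rangle\le Q^*(\nu)Q(y)$. Hence
\begin{equation}\label{eq:dual}
\E\Pi^2=\sum_t\E\langle\nu_t,d_t\rangle\le\Big(\sum_t\E Q^*(\nu_t)^2\Big)^{1/2}\Big(\sum_t\E Q(d_t)^2\Big)^{1/2}.
\end{equation}

Put $\mu_t=\E_t[\Pi\chi]+\E_{t-1}[\Pi\chi]$, where now $\chi(\mathrm{root})=1$. Then $|\nu_t|\le\mu_t$ at each non-root vertex. Also $\mu_t$ is a nonnegative flow, meaning that $\mu_t(w)=\sum_c\mu_t(c)$. Expanding the squares in $Q^*$ gives
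\begin{align*}
Q^*(\nu_t)^2&\le|\nu_t|_2^2+\sum_w\sum_{c\ne c'}\mu_t(c)\mu_t(c')\\
&=|\nu_t|_2^2+\sum_w\Big(\mu_t(w)^2-\sum_c\mu_t(c)^2\Big)\ \le\ |\nu_t|_2^2+\mu_t(\mathrm{root})^2,
\end{align*}
because the last sum telescopes down the tree. By orthogonality, $\sum_t\E|\nu_t|_2^2\le H\,\E\Pi^2$. By Jensen's inequality, $\E\mu_t(\mathrm{root})^2\le4\,\E\Pi^2$. So $\sum_t\E Q^*(\nu_t)^2\le(H+4n)\E\Pi^2$, and substituting this in \eqref{eq:dual} proves the lemma.
\end{proof}

\end{document}
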